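\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{On Braid Words and Well-Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\bproof}{\noindent$\vdash$\ }
\newcommand{\eproof}{\hspace*{\fill}$\dashv$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{case}{Case}[lemma]
\newcommand{\A}{{\cal A}}
\newcommand{\F}{{\cal F}}
\newcommand{\C}{{\cal C}}
\begin{document}
\maketitle

Let $\A_m$ be the algebra freely generated by $m$ letters subject to
the left distributive law $a(bc)=(ab)(ac)$, and let $\A=\A_1$. The
braid group $B_n$ acts partially on $\A_m^n$. The generator $\sigma_i$
turns the entries $a,b$ in places $i,i+1$ into $ab,a$, and
$\sigma_i^{-1}$ undoes this when the two entries have that form. Let
$D(\vec a)$ be the set of braids having some word that can be applied
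to $\vec a$ one letter at a time. It contains the monoid $B_n^+$ of
positive braids.

This action led P.~Dehornoy (\cite{deh:bg}) to a left invariant linear
order of $B_n$. In it $\alpha<\beta$ when $\alpha^{-1}\beta$ has a word
whose generator of least index occurs, and occurs only positively. The
short proof that this relation is irreflexive is D.~Larue's
(\cite{lar:irr}), by cancellation in a free group. R.~Laver
(\cite{lav:wo}) showed that $B_n^+$ is well-ordered, and made the
following conjecture:
\begin{quote}
{\em For every $n$ and every sequence $\vec a$ of length $n$, the set
$D(\vec a)$ is well-ordered.}
\end{quote}
Identifying letters can only enlarge $D(\vec a)$, so the conjecture for
$\A$ is equivalent to the conjecture for all the $\A_m$. It is
recorded as open in \cite{ddrw} and \cite{deh:shelf}, where the entries
may also be arbitrary braids under Dehornoy's bracket. It is known when
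$\vec a$ consists of $n$ distinct letters, for then only positive
braids act; this goes back to Larue's thesis (\cite{lar:th}). Related
chain conditions were studied by Laver and J.~Moody (\cite{lm}).

We prove two results, both for every number of strands. The first is
the analogue of the conjecture for conjugation in a free group, for all
sequences. Here a braid may fix a sequence, and the statement is
necessarily one modulo such braids. The second is the conjecture itself
for every $\vec a\in\A_m^n$ whose entries satisfy no group relation
when the operation is read as conjugation. This includes all sequences
of terms, however complicated, whose rightmost letters are distinct.

This falls short of the whole conjecture. In $\A$ all entries have the
same image in the free group, and the one-letter case is not settled
here. The last section shows that the stronger statement we prove is
false in that case.

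\section{The factorization proposition implies well-ordering}

Throughout $n\ge2$, and $\F$ is the free group on a set of generators
which includes the letters of $\A_m$.

\begin{definition}
$\C$ is the closure of the generators of $\F$ under the operation
$(a,b)\mapsto aba^{-1}$. The homomorphism $\A_m\to\C$ fixing the
letters is written $a\mapsto\bar a$.
\end{definition}

For any group $G$, the braid group acts on the right on $G^n$, by
\[
 (\ldots,a,b,\ldots)\sigma_i=(\ldots,aba^{-1},a,\ldots),\qquad
 (\ldots,a,b,\ldots)\sigma_i^{-1}=(\ldots,b,b^{-1}ab,\ldots).
\]
This action preserves the product of the entries, and commutes with
group homomorphisms. It also commutes with $a\mapsto\bar a$. Hence
\begin{equation}\label{proj}
 \beta\in D(a_1,\ldots,a_n)\quad\hbox{implies}\quad
 (\bar a_1,\ldots,\bar a_n)\beta\in\C^n .
\end{equation}

Let $\F_n$ be free on $g_1,\ldots,g_n$, and put
$\vec g=(g_1,\ldots,g_n)$. We use three classical facts (see
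\cite{bir:bg}). The sequence $\vec g\beta$ is the image of the standard
loops of the $n$-punctured disk under a homeomorphism fixing the
boundary. Only the trivial braid fixes $\vec g$. The full twist
$\Delta^2$ conjugates every entry of $\vec g$ by $g_1\cdots g_n$.

\begin{definition}
For a word $w$ in a free group, $\varepsilon(w)$ is its exponent sum.
The {\em levels} of $w$ are the numbers $\varepsilon(u)$, for $u$ a
prefix of $w$. The levels of a group element are those of its reduced
word. A word or an element is {\em nonnegative} if all its levels are.
\end{definition}

Every prefix of the reduced form of $w$ is equal in the group to a
prefix of $w$. So an element which has some nonnegative word is
nonnegative.

\begin{lemma}\label{nonneg}
Every element of $\C$ is a nonnegative conjugate of a generator.
\end{lemma}

\bproof
This holds for the generators. Let $a,b$ be nonnegative words of
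exponent sum $1$. Each prefix of the word $aba^{-1}$ is equal to $u$,
$av$ or $aba^{-1}u$, with $u$ a prefix of $a$ and $v$ a prefix of $b$.
All of these have nonnegative exponent sum.
\eproof

\begin{definition}
For $1\le i<j\le n$ let
\[
 \tau_{ij}=\sigma_{j-1}^{-1}\cdots\sigma_{i+1}^{-1}\cdot\sigma_i\cdot
 \sigma_{i+1}\cdots\sigma_{j-1}.
\]
$B_n^*$ is the monoid generated by the $\tau_{ij}$, the dual braid
monoid of \cite{bkl}.
\end{definition}

Laver proved that every conjugate of a generator $\sigma_i$ is greater
than $1$ (\cite{lav:wo}; see also \cite{ddrw}). His well-ordering
argument then applies to $B_n^*$ as it does to $B_n^+$:

\begin{theorem}\label{laver}
(Laver) A finite union of sets $\alpha B_n^*$, with $\alpha\in B_n$, is
well-ordered.
\end{theorem}

\bproof
Inserting a letter $\tau_{ij}$ anywhere in a word increases the braid,
since $\beta^{-1}\tau_{ij}\beta>1$ for all $\beta$. By Higman's lemma
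(\cite{hig}), in any infinite sequence of words in the $\tau_{ij}$ some
word is obtained from an earlier one by insertions. So $B_n^*$ has no
infinite descending sequence. This property passes to left translates
and to finite unions.
\eproof

Motivation: Theorem \ref{laver} cannot be applied by simply undoing
positive crossings until none is left, because the result depends on
the choices made. For letters $x,y,z$, both $\sigma_1^{-1}$ and
$\sigma_2^{-1}$ act on $((xy)z,xy,x)$. But
$\sigma_1^{-1}\sigma_2^{-1}\sigma_1^{-1}$ does not, by (\ref{proj}) and
lemma \ref{nonneg}, as it would produce the entry $x^{-1}zx$. We
therefore look at two things which survive any sequence of moves: the
product of the entries, and their nonnegativity. These turn out to be
enough.

\begin{theorem}\label{fact}
(The factorization proposition) Let $P\in\F$ have reduced length $L$.
There is a set $S\subset\F^n$, with at most $\binom{L}{n}$ members,
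having the following property. If $b_1,\ldots,b_n$ are nonnegative
conjugates of generators and $b_1\cdots b_n=P$, then
\[
 \vec b=\vec c\,\Delta^{-2L}\gamma
 \quad\hbox{for some $\vec c\in S$ and $\gamma\in B_n^*$.}
\]
\end{theorem}

We prove this in the next two sections. It yields our main theorem.

\begin{theorem}\label{main}
\begin{enumerate}
\item For every $\vec d\in\C^n$ there is a well-ordered set
$E\subset B_n$, a finite union of left translates of $B_n^*$, such that
every braid $\beta$ with $\vec d\beta\in\C^n$ has the form $\rho\eta$,
where $\vec d\rho=\vec d$ and $\eta\in E$.
\item Let $\vec a\in\A_m^n$, and suppose that
$\bar a_1,\ldots,\bar a_n$ generate a subgroup of rank $n$. Then
$D(\vec a)$ lies in a finite union of left translates of $B_n^*$, and
is well-ordered. The hypothesis holds whenever the rightmost letters of
$a_1,\ldots,a_n$ are distinct.
\end{enumerate}
\end{theorem}

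\bproof
Proof of \ref{main}.1: Take $L$ and $S$ from theorem \ref{fact} for
$P=d_1\cdots d_n$. For each $\vec c\in S$ in the $B_n$-orbit of
$\vec d$ choose a braid $\alpha$ with $\vec d\alpha=\vec c$. Let $E$ be
the union of the corresponding sets $\alpha\Delta^{-2L}B_n^*$. It is
well-ordered by theorem \ref{laver}.

Suppose $\vec d\beta\in\C^n$. By lemma \ref{nonneg} and theorem
\ref{fact}, $\vec d\beta=\vec c\,\Delta^{-2L}\gamma$ with $\vec c\in S$
and $\gamma\in B_n^*$. This $\vec c$ is in the orbit of $\vec d$. So
$\vec d\beta=\vec d\eta$ for some $\eta\in E$, and
$\rho=\beta\eta^{-1}$ fixes $\vec d$.

Proof of \ref{main}.2: Let $\vec d=(\bar a_1,\ldots,\bar a_n)$. Since
$\F_n$ is Hopfian, the hypothesis says that the homomorphism
$g_i\mapsto\bar a_i$ is injective. A braid fixing $\vec d$ therefore
fixes $\vec g$, and is trivial. By (\ref{proj}) and the first part,
$D(\vec a)\subseteq E$.

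Finally, $\bar a_i$ is conjugate to the rightmost letter of $a_i$. If
these letters are distinct, the $\bar a_i$ are independent in the
abelianization of $\F$, and so generate a subgroup of rank $n$.
\eproof

The factor $\rho$ cannot be dropped from the first part, since all of
$B_2$ fixes $(x,x)\in\C^2$. The second part does not require many
letters. For every $n$ it covers the first $n$ terms of
$x,\ yx,\ y(yx),\ldots$ in $\A_2$.

The theorem also has a consequence for left division. Write $b<_Lb'$ if
$b'=((bq_1)\ldots)q_k$ for some $k\ge1$.

\begin{corollary}
Let $w=a_1(a_2(\ldots(a_nz)\ldots))$, where $z$ is a letter and
$\vec a$ is as in theorem \ref{main}.2. Then the set of those $b$ with
$w=bc$ for some $c$ has no infinite $<_L$-descending sequence.
\end{corollary}

\bproof
One use of the distributive law in a term $b_1(\ldots(b_nz)\ldots)$
either takes place inside some $b_i$, or acts on $\vec b$ as some
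$\sigma_i^{\pm1}$. So each left divisor of $w$ is the first entry of
$\vec a\beta$ for some $\beta\in D(\vec a)$.

We use Dehornoy's bracket $p[q]=p\,s(q)\,\sigma_1\,s(p)^{-1}$ on
$B_\infty$, where $s(\sigma_i)=\sigma_{i+1}$; it is left distributive
(\cite{deh:bg}). Let $\chi$ be the homomorphism from $\A_m$ to
$\langle B_\infty,[\,]\rangle$ sending every letter to $1$, and put
\[
 \Pi(\vec b)=\chi(b_1)\,s(\chi(b_2))\cdots s^{n-1}(\chi(b_n)).
\]
The definition of the bracket gives
$\Pi(\vec b\sigma_i)=\Pi(\vec b)\sigma_i$, and so
$\Pi(\vec a\beta)=\Pi(\vec a)\beta$ for $\beta\in D(\vec a)$.

Let $b,b'$ be the first entries of $\vec a\beta,\vec a\beta'$, and
suppose $b<_Lb'$. Expanding the brackets shows that
$\chi(b)^{-1}\chi(b')$ has a word containing $\sigma_1$ and not
$\sigma_1^{-1}$. Then so does
$\beta^{-1}\beta'=\Pi(\vec a\beta)^{-1}\Pi(\vec a\beta')$, and
$\beta<\beta'$. Now apply theorem \ref{main}.2.
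\eproof

\section{Proof of the proposition for $g_1\cdots g_n$}

We begin with factorizations of the form $\vec g\beta$. Call a braid
$\beta\in B_n$ {\em nonnegative} if every entry of $\vec g\beta$ is
nonnegative. We show that such a braid lies in $B_n^*$. This is a form
of a theorem of T.~Ito and B.~Wiest (\cite{iw}), who read the dual
Garside infimum of a braid from the wall crossing labels of its curve
diagram. The use of walls is theirs. We give a direct proof of the form
we need.

Let $e(\beta)$ be the exponent sum of a braid $\beta$.

\begin{lemma}\label{expsum}
If $\beta$ is nonnegative, then $e(\beta)\ge0$.
\end{lemma}

\bproof
Define $d:\F_n\to\mathbb Z[t,t^{-1}]^n$ by letting $d(g_i)$ be the
$i$th unit vector and
\[
 d(uv)=d(u)+t^{\varepsilon(u)}d(v).
\]
Each letter $g_i^{\pm1}$ of a word $w$ contributes $\pm t^rd(g_i)$ to
$d(w)$, where $r$ is the smaller of the levels just before and just
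after that letter. So if $w$ is nonnegative, the coordinates of $d(w)$
are polynomials in $t$.

Consider the matrix whose rows are the values of $d$ on the entries of
$\vec g\beta$; this is a Burau matrix. When
$\varepsilon(a)=\varepsilon(b)=1$ we have
$d(aba^{-1})=(1-t)d(a)+t\,d(b)$. So each $\sigma_i$ multiplies the
determinant by $-t$, and the determinant is $(-t)^{e(\beta)}$. For
nonnegative $\beta$ it must be a polynomial.
\eproof

\begin{lemma}\label{chord}
If $\beta$ is nonnegative and $\beta\ne1$, then there are $i<j$ with
the following property. Call $g_l^{\pm1}$ {\em inner} if $i<l\le j$,
and {\em outer} otherwise. Then, in the reduced words of the entries of
$\vec g\beta$,
\begin{enumerate}
\item the first letter is always outer;
\item in every subword $g_a^{-1}g_b$, the two letters are both inner or
both outer.
\end{enumerate}
\end{lemma}

\bproof
Take the disk with $n$ punctures and a base point $*$ on its boundary.
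Join the punctures to the boundary by disjoint arcs, the walls, dual to
$g_1,\ldots,g_n$. Name the two sides of the $l$th wall $l^-$ and $l^+$,
so that crossing from $l^-$ to $l^+$ reads $g_l$. Cutting along the
walls leaves a disk, on whose boundary we meet in turn
\[
 *,\ 1^-,\ 1^+,\ 2^-,\ 2^+,\ \ldots,\ n^-,\ n^+ .
\]

The entries of $\vec g\beta$ are represented by simple loops which meet
only at $*$. Choose them to cross the walls as few times as possible.
In the cut disk they form a family of chords with disjoint interiors.
No chord has both ends on the same side of one wall, since an innermost
such chord could be pushed across that wall. Hence each loop reads its
reduced word.

The entries are not all generators. Otherwise, as their product is
$g_1\cdots g_n$, we would have $\vec g\beta=\vec g$. So some entry has
a reduced word $Wg_lW^{-1}$ with $W$ nonempty. Being nonnegative, this
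word begins with a positive letter, and therefore ends with a negative
one. So somewhere in it a positive letter is followed by a negative
letter. This gives a chord joining $i^+$ to $j^+$, for some $i<j$.

That chord separates the sides $l^-$ with $i<l\le j$ from the other
sides $l^-$ and from $*$. The first letter of an entry is some $g_b$,
by nonnegativity, and gives a chord from $*$ to $b^-$. A subword
$g_a^{-1}g_b$ gives a chord from $a^-$ to $b^-$. Neither can cross the
chord from $i^+$ to $j^+$, and the two assertions follow.
\eproof

\begin{lemma}\label{dual}
Every nonnegative braid lies in $B_n^*$.
\end{lemma}

\bproof
By lemma \ref{expsum} we may use induction on $e(\beta)$. Let
$\beta\ne1$ be nonnegative, and take $i,j$ from lemma \ref{chord}. As
$e(\tau_{ij})=1$, it suffices to show that $\tau_{ij}^{-1}\beta$ is
nonnegative.

Let $\psi$ be the automorphism of $\F_n$ which sends $\vec g$ to
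$\vec g\tau_{ij}^{-1}$. Then
$\vec g\tau_{ij}^{-1}\beta=\psi(\vec g\beta)$. We record the values of
$\psi$. Put $h=g_j^{-1}g_i$, and let $l\mapsto l'$ be the transposition
of $i$ and $j$. Then
\[
 \psi(g_l)=\left\{
 \begin{array}{ll}
  h\,g_{l'}\,h^{-1} & \hbox{if $g_l$ is inner,}\\
  g_{l'} & \hbox{if $g_l$ is outer.}
 \end{array}\right.
\]

Let $w$ be the reduced word of an entry of $\vec g\beta$. Apply $\psi$
to each letter, and cancel $h^{-1}h$ between consecutive inner letters.
The resulting word is obtained from $w$ by renaming letters and
inserting $h$ or $h^{-1}$ at certain places. These places are the two
ends, if the letter there is inner, and the places between an inner and
an outer letter.

Both $h$ and $h^{-1}$ consist of a negative letter followed by a
positive one. So an insertion at a place of level $r$ adds the level
$r-1$ and changes no other level. We need only see that nothing is
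inserted at a place of level $0$. The end of $w$ has level $1$, which
leaves two cases.

\begin{case}
The place is the beginning of $w$.
\end{case}

The first letter is outer by lemma \ref{chord}.1, so nothing is
inserted.

\begin{case}
The place lies between two letters of $w$.
\end{case}

Since $w$ is nonnegative and the level here is $0$, the two letters
form a subword $g_a^{-1}g_b$. By lemma \ref{chord}.2 they are both
inner or both outer, so nothing is inserted.

Thus $\psi(w)$ has a nonnegative word, as required.
\eproof

\section{Proof of the full factorization proposition}

For a general $P$ the same generator may occur many times, and the
braid leading to a given factorization is not unique. We choose one by
renaming the letters of the factorization as far as its cancellations
allow. A description of factorizations in a free group by marked
letters of their product is due to S.~Orevkov (\cite{ore}). What we add
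is a bound on the levels of the braid, depending on $P$ alone.

The first lemma is Artin's cancellation argument (see
\cite[thm.~1.9]{bir:bg}). We include the proof because we need it in a
free group of arbitrary rank.

\begin{lemma}\label{artin}
Let $b_1,\ldots,b_n$ be conjugates of generators in a free group, and
suppose that their product has length $n$. Then $\vec b=\vec v\beta$
for some braid $\beta$ and some sequence $\vec v$ of generators.
\end{lemma}

\bproof
We may assume that $\vec b$ has the least total length in its orbit,
and show that it consists of generators. Write $b_k=W_kz_kW_k^{-1}$ in
reduced form, and let $V_k$ be the reduced form of $W_k^{-1}W_{k+1}$.
The product of the $b_k$ is
\[
 W_1\,z_1\,V_1\,z_2\cdots V_{n-1}\,z_n\,W_n^{-1}.
\]
If this word is reduced, then every $W_k$ is empty and we are done.
Otherwise one of the following occurs for some $k$.

\begin{case}
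$V_k$ begins with $z_k^{-1}$.
\end{case}

As $W_k$ does not end in $z_k^{\pm1}$, we have $W_{k+1}=W_kz_k^{-1}U$
in reduced form. Then $b_kb_{k+1}b_k^{-1}$ is the conjugate of
$z_{k+1}$ by $W_kU$, and is shorter than $b_{k+1}$. So $\sigma_k$
shortens $\vec b$, a contradiction.

\begin{case}
$V_k$ ends with $z_{k+1}^{-1}$.
\end{case}

Now $W_k=W_{k+1}z_{k+1}U$ in reduced form. Then
$b_{k+1}^{-1}b_kb_{k+1}$ is the conjugate of $z_k$ by $W_{k+1}U$, and
is shorter than $b_k$. So $\sigma_k^{-1}$ shortens $\vec b$, again a
contradiction.
\eproof

\begin{lemma}\label{rename}
Let $b_1,\ldots,b_n\in\F$ be conjugates of generators, with product
$P$. There are a free group $\hat\F$, distinct generators
$y_1,\ldots,y_n$ of $\hat\F$, a conjugate $\hat b_k$ of each $y_k$, and
a homomorphism $\pi:\hat\F\to\F$ sending generators to generators, such
that:
\begin{enumerate}
\item $\pi$ carries the reduced word of $\hat b_k$ letter by letter to
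that of $b_k$, and the reduced word of
$\hat P=\hat b_1\cdots\hat b_n$ letter by letter to that of $P$;
\item the reduced word of $\hat P$ contains each $y_k$ exactly once,
and contains no $y_k^{-1}$.
\end{enumerate}
\end{lemma}

\bproof
Let $w$ be the concatenation of the reduced words
$b_k=W_kz_kW_k^{-1}$. Call the positions of the $z_k$ the {\em
centers}. Fix a sequence of cancellations leading from $w$ to the
reduced word of $P$.

Form a graph on the positions of $w$, with edges of two kinds. A {\em
mirror} edge joins each letter of $W_k$ to the corresponding letter of
$W_k^{-1}$. A {\em cancellation} edge joins two letters which cancel
each other. Every edge joins mutually inverse letters, and every
position is on at most one edge of each kind.

A center is on no mirror edge. So its component is a path starting at
that center, whose edges are alternately cancellation and mirror edges.
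Suppose this path had odd length. Its last position would be on no
mirror edge, and so would be a center. But it would also carry a
negative letter, which is impossible. Hence the path has even length,
possibly zero, and ends at a positive letter which is never cancelled.
It follows that the $n$ centers lie in $n$ different components, and
that each of these components contains exactly one letter surviving in
$P$, a positive one.

Let $\hat\F$ have one generator for each component of the graph, with
$y_k$ the generator for the component of the $k$th center. Replace each
letter of $w$ by the generator of its component, keeping its sign, and
let $\pi$ restore the old names. The mirror edges ensure that $b_k$
becomes a conjugate $\hat b_k$ of $y_k$. The cancellation edges ensure
that the chosen cancellations can still be carried out. The renamed
words for the $b_k$ and for $P$ are reduced, because their images under
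$\pi$ are. This gives the first assertion, and the previous paragraph
gives the second.
\eproof

\bproof
To prove the factorization proposition, we first define $S$. For each
choice of $n$ positive letters in the reduced word of $P$, write that
word as
\[
 P=Q_1\,x_1\,Q_2\,x_2\cdots Q_n\,x_n\,Q_{n+1},
\]
where $x_1,\ldots,x_n$ are the chosen letters. Put into $S$ the
sequence $\vec c$ given by
\[
 c_j=(Q_1\cdots Q_j)\,x_j\,(Q_1\cdots Q_j)^{-1}.
\]
There are at most $\binom Ln$ such sequences.

Now let $b_1,\ldots,b_n$ be nonnegative conjugates of generators with
product $P$, and apply lemma \ref{rename}. The $\hat b_k$ are
nonnegative, since they have the same levels as the $b_k$. Let $T$ be
the subgroup of $\hat\F$ generated by the generators other than
$y_1,\ldots,y_n$. In reduced form
\[
 \hat P=q_1\,y_{i_1}\,q_2\,y_{i_2}\cdots q_n\,y_{i_n}\,q_{n+1},
\]
where $q_j\in T$ and $i_1,\ldots,i_n$ is a permutation of
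$1,\ldots,n$. Put
\[
 p_j=q_1\cdots q_j,\qquad \hat c_j=p_j\,y_{i_j}\,p_j^{-1}.
\]
Then $|\varepsilon(p_j)|\le L$, and
$\vec c=(\pi\hat c_1,\ldots,\pi\hat c_n)$ belongs to $S$. The
retraction $\hat\F\to T$ which kills the $y_k$ also kills each
$\hat b_k$, and hence $\hat P$. So $q_1\cdots q_{n+1}=1$, and
\[
 \hat b_1\cdots\hat b_n=\hat P=\hat c_1\cdots\hat c_n .
\]

The kernel $N$ of this retraction is freely generated by the elements
$p\,y_k\,p^{-1}$, with $p\in T$ and $1\le k\le n$. The $\hat c_j$ are
among these generators. Since $\hat\F=NT$, each $\hat b_k$ is conjugate
within $N$ to one of these generators. So lemma \ref{artin} applies in
$N$. The sequence of generators it provides has product
$\hat c_1\cdots\hat c_n$, and is therefore
$(\hat c_1,\ldots,\hat c_n)$. Thus there is a braid $\beta$ with
\[
 (\hat b_1,\ldots,\hat b_n)=(\hat c_1,\ldots,\hat c_n)\beta .
\]
Applying $\pi$ gives $\vec b=\vec c\beta$.

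We claim that every level of every entry of $\vec g\beta$ is at least
$-L$. Let $g_{j_1}^{e_1}\cdots g_{j_r}^{e_r}$, with $e_l=\pm1$, be the
reduced word of the $k$th entry. Substituting $\hat c_j$ for $g_j$
gives
\[
 \hat b_k=p_{j_1}\,y_{i_{j_1}}^{e_1}\,(p_{j_1}^{-1}p_{j_2})\,
 y_{i_{j_2}}^{e_2}\cdots y_{i_{j_r}}^{e_r}\,p_{j_r}^{-1}.
\]
Reduce each of the factors lying in $T$. None of the displayed letters
$y^{\pm1}$ can then cancel, because two consecutive ones are mutually
inverse only if $j_l=j_{l+1}$ and $e_l=-e_{l+1}$. So we have the
reduced word of $\hat b_k$. Its prefix ending with the $l$th displayed
letter is equal to
\[
 \hat c_{j_1}^{\,e_1}\cdots\hat c_{j_l}^{\,e_l}\;p_{j_l}.
\]
As $\hat b_k$ is nonnegative,
$e_1+\cdots+e_l\ge-\varepsilon(p_{j_l})\ge-L$. This proves the claim.

Finally put $\gamma=\Delta^{2L}\beta$. The entries of $\vec g\gamma$
are those of $\vec g\beta$ conjugated by $(g_1\cdots g_n)^L$. This
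conjugating word is positive and has exponent sum $nL\ge L$, so by the
claim $\gamma$ is nonnegative. By lemma \ref{dual}, $\gamma\in B_n^*$,
and $\vec b=\vec c\,\Delta^{-2L}\gamma$.
\eproof

\section{The case that remains}

The hypothesis on the rank in theorem \ref{main}.2 is needed for the
containment proved there.

\begin{lemma}
Neither $D(x,y,x,y)$ nor $D(x,x,x,x)$ lies in a finite union of left
translates of $B_4^*$.
\end{lemma}

\bproof
Define $w_k\in\A_2$ by $(x,y)\sigma_1^k=(w_k,w_{k-1})$ for $k\ge0$. For
$k\ge1$ let
\[
 \beta_k=\sigma_1^{2k+1}\sigma_3^{2k-1}\sigma_2^{-2k}.
\]
The first two factors take $(x,y,x,y)$ to
$(w_{2k+1},w_{2k},w_{2k-1},w_{2k-2})$, and the third takes this to
$(w_{2k+1},x,y,w_{2k-2})$. So $\beta_k$ lies in $D(x,y,x,y)$, and hence
in $D(x,x,x,x)$.

The middle entries of $\vec g\sigma_1^{2k+1}\sigma_3^{2k-1}$ are
elements $u\in\langle g_1,g_2\rangle$ and $v\in\langle g_3,g_4\rangle$,
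each of exponent sum $1$. The second entry of $\vec g\beta_k$ is
therefore
\[
 (uv)^{-k}u(uv)^k=(v^{-1}u^{-1})^{k-1}v^{-1}\cdot u\cdot v(uv)^{k-1}.
\]
No cancellation occurs on the right, so this entry has the level
$1-2k$.

On the other hand, suppose we substitute for the generators words of
exponent sum $1$ whose levels are all at least $-r$. This lowers the
least level of a word by at most $r$. The entries of $\vec g\tau_{ij}$
are generators or have one of the forms $g_ig_jg_i^{-1}$ and
$g_ig_j^{-1}g_lg_jg_i^{-1}$, and so are nonnegative. It follows that
every $\gamma\in B_4^*$ is nonnegative. It also follows that, for fixed
$\alpha$, the levels of the entries of $\vec g\alpha\gamma$ are bounded
below independently of $\gamma\in B_4^*$. So each translate
$\alpha B_4^*$ contains only finitely many of the $\beta_k$.
\eproof

This is not a counterexample to Laver's conjecture. It shows that for
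four or more strands a proof of the one-letter case will have to use a
well-ordered set larger than finitely many translates of $B_n^*$. By
theorem \ref{main}.1, what is left to control is the factor $\rho$,
which conjugation does not detect.

\end{document}
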